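\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sineff}{\sin^2\theta^{\rm lep}_{\rm eff}}
\newcommand{\kl}{\kappa_\lambda}
\newcommand{\bbtt}{b\bar b\tau^+\tau^-}
\newcommand{\bbgg}{b\bar b\gamma\gamma}

\begin{document}

\begin{frontmatter}
\title{Higgs boson self-coupling constraints from a joint fit of ATLAS, CMS and electroweak results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the trilinear Higgs coupling modifier $\kl=\lambda_3/\lambda_3^{\rm SM}$ with a joint fit of the Run 2 single-Higgs and double-Higgs results of ATLAS and CMS, the $W$ mass and the effective leptonic mixing angle. The likelihoods are rebuilt from published intervals, using the quadratic dependence of the predictions on $\kl$. The reconstruction is approximate and is tested on official combinations. If new physics modifies only the Higgs potential, we find $-0.6<\kl<5.2$ at 95\% confidence level. This interval lies inside that of the ATLAS+CMS double-Higgs combination, $-0.71<\kl<6.1$, and is 14\% narrower. Adding the ATLAS $\bbgg$ and $\bbtt$ analyses that include Run 3 data gives $-1.1<\kl<4.2$. The upper edge of this second interval is less firm: it ranges from 3.7 to 5.3 when the reconstruction is varied.
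\end{abstract}
\end{frontmatter}

\section{Introduction}

The shape of the scalar potential is the least tested part of the Standard Model (SM) description of electroweak symmetry breaking. Its first derivative not fixed by the vacuum expectation value $v$ and the Higgs mass $m_H$ is the trilinear coupling $\lambda_3$, for which the SM predicts $\lambda_3^{\rm SM}=m_H^2/(2v^2)$. The ratio $\kl=\lambda_3/\lambda_3^{\rm SM}$ enters Higgs pair ($HH$) production at leading order. It enters single-Higgs ($H$) rates through one-loop corrections \cite{McCullough,Gorbahn,DGMP}, and the electroweak precision observables (EWPO) at two loops \cite{DFG,Kribs}.

Degrassi, Di Micco, Giardino and Rossi combined these three kinds of measurement, using partial ATLAS Run 2 data, and obtained $-1.8<\kl<9.2$ at 95\% confidence level (CL) \cite{DDGR}. The collaborations have since improved on that bound. From $H$ and $HH$ data together, CMS finds $-1.2<\kl<7.5$ \cite{CMSHHH}. ATLAS first found $-0.4<\kl<6.3$ \cite{ATLAS22}, and with its updated Run 2 analyses now finds $-1.5<\kl<6.5$ \cite{ATLAS26,Review}. The strongest current result known to us is the joint ATLAS+CMS combination of Run 2 $HH$ searches \cite{LHC},
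\begin{equation}
-0.71<\kl<6.1\qquad(95\%\ {\rm CL}).
\label{eq:sota}
\end{equation}
It does not use the single-Higgs combinations \cite{ATLAS26,CMS26}, the EWPO, or the recent ATLAS searches that include Run 3 data \cite{bbgg,bbtt}.

In this letter we extend the strategy of ref.~\cite{DDGR} to all of these results. There are two obstacles. Several of the results share events, so their likelihoods cannot simply be multiplied. Also, the likelihoods are far from parabolic in $\kl$, so central values and errors do not describe them. We remove shared data by dividing likelihoods, and we derive the shape of each likelihood from its quoted intervals. Modelling a log-likelihood from asymmetric errors is an established practice \cite{Barlow,Lilith}. In the present problem the functional form follows from the physics, and the expected interval of an analysis constrains the shape of its observed likelihood.

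Section~\ref{sec:theory} states the physics assumptions and section~\ref{sec:data} lists the inputs. In section~\ref{sec:fit} we derive and test the reconstruction. The intervals and their stability are given in section~\ref{sec:result}, followed by our conclusions. Every number we obtain follows by elementary arithmetic from the inputs quoted here; no simulation is used.

\section{Theoretical framework}
\label{sec:theory}

We work in the scenario of refs.~\cite{DGMP,DFG,DDGR}. The potential is
\begin{equation}
V(H)=\tfrac12 m_H^2H^2+\kl\lambda_3^{\rm SM}vH^3+\cdots ,
\end{equation}
and all couplings outside the potential keep their SM values. We neglect the higher Higgs self-interactions, which affect our observables only at higher orders.

The $HH$ amplitude is linear in $\kl$, so the $HH$ cross section in any kinematic bin is quadratic in $\kl$. At the first order at which $\kl$ appears, single-Higgs rates and EWPO have the same form:
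\begin{equation}
\mathcal O=\mathcal O_{\rm SM}\left[1+C_1(\kl-1)+C_2(\kl^2-1)\right].
\label{eq:quad}
\end{equation}
For the LHC observables this dependence is already contained in the published fits. For the EWPO we take from ref.~\cite{DDGR} the values $(C_1,C_2)=(5.62,\,-1.54)\times10^{-6}$ for $m_W$ and $(-15.6,\,4.55)\times10^{-6}$ for $\sineff$. The SM predictions are \cite{Gfitter}
\[
m_W=80355.8\pm6.1\ {\rm MeV},\qquad \sineff=0.231494\pm0.000056 .
\]
The shifts of $m_W$, in MeV, and of $\sineff$, in units of $10^{-5}$, are then
\begin{align}
\delta_W&=0.4516\,(\kl-1)-0.12375\,(\kl^2-1),\nonumber\\
\delta_s&=-0.3611\,(\kl-1)+0.10533\,(\kl^2-1).
\label{eq:shifts}
\end{align}

\section{Data inputs}
\label{sec:data}

For each input, $q(\kl)$ denotes minus twice the logarithm of its profile likelihood ratio. It vanishes at the best fit $\hat\kappa$. It equals 1 at the ends of the 68\% interval $[l_1,u_1]$, and $c=3.84$ at the ends of the 95\% interval $[l_2,u_2]$. Expected intervals refer to data equal to the SM prediction.

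The Run 2 combinations are listed in Table~\ref{tab:inputs}. Ref.~\cite{ATLAS26} also reports a fit to its $HH$ inputs alone, with best fit 3.5 and intervals $[0.1,5.9]$ and $[-1.3,7.2]$. These agree to the quoted digits with the ATLAS $HH$ row of the table, so we describe both fits by one function.

\begin{table}[htb]
\centering\small
\begin{tabular}{lllccc}
\hline
Input & Symbol & & $\hat\kappa$ & $[l_1,u_1]$ & $[l_2,u_2]$\\
\hline
ATLAS+CMS $HH$ & $q^{\rm LHC}_{HH}$ & obs. & 1.8 & $[0.36,4.6]$ & $[-0.71,6.1]$\\
 & & exp. & 1.0 & $[-0.27,5.2]$ & $[-1.3,6.7]$\\
ATLAS $HH$ & $q^{\rm A}_{HH}$ & obs. & 3.5 & $[0.11,5.9]$ & $[-1.3,7.2]$\\
 & & exp. & 1.0 & $[-0.55,5.7]$ & $[-1.7,7.2]$\\
CMS $HH$ & $q^{\rm C}_{HH}$ & obs. & 1.6 & $[-0.04,4.6]$ & $[-1.4,6.6]$\\
 & & exp. & 1.0 & $[-0.86,6.4]$ & $[-2.2,8.0]$\\
\hline
ATLAS $H+HH$ & $q^{\rm A}_{H+HH}$ & obs. & 1.3 & $[-0.3,4.4]$ & $[-1.5,6.5]$\\
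CMS $H$ & $q^{\rm C}_{H}$ & obs. & 2.1 & $[-1.1,6.1]$ & not used\\
\hline
\end{tabular}
\caption{Run 2 combinations. The $HH$ rows come from ref.~\cite{LHC} and its first auxiliary table. The last two rows are the results of refs.~\cite{ATLAS26,CMS26}, as quoted in ref.~\cite{Review}.}
\label{tab:inputs}
\end{table}

Table~\ref{tab:channels} lists the individual ATLAS $HH$ channels. The two analyses that include Run 3 data also re-analyse the Run 2 events. They must therefore replace the corresponding Run 2 channels in a combination. We do not include the CMS searches at 13.6 TeV \cite{CMSRun3} or any Run 3 single-Higgs data.

\begin{table}[htb]
\centering\small
\begin{tabular}{llcc}
\hline
Channel & Symbol & Observed & Expected\\
\hline
\multicolumn{4}{c}{Run 2 \cite{LHC}}\\
\hline
$\bbtt$ & $q^{\rm old}_{\tau\tau}$ & $[-3.3,9.1]$ & $[-2.6,9.2]$\\
$\bbgg$ & $q^{\rm old}_{\gamma\gamma}$ & $[-1.6,7.0]$ & $[-3.0,7.9]$\\
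$b\bar bb\bar b$ & & $[-3.4,11]$ & $[-5.3,12]$\\
$b\bar b\ell\ell+E_T^{\rm miss}$ & & $[-6.5,13]$ & $[-11,17]$\\
Multilepton & & $[-6.4,12]$ & $[-4.5,9.6]$\\
\hline
\multicolumn{4}{c}{Run 2 and part of Run 3}\\
\hline
$\bbtt$, 196 fb$^{-1}$ \cite{bbtt} & $q^{\rm new}_{\tau\tau}$ & $[-3.4,1.6]\cup[5.5,10.1]$ & $[-1.7,8.5]$\\
$\bbgg$, 308 fb$^{-1}$ \cite{bbgg} & $q^{\rm new}_{\gamma\gamma}$ & $[-1.6,6.6]$ & $[-1.8,6.9]$\\
\hline
\end{tabular}
\caption{95\% CL regions for $\kl$ in the individual ATLAS $HH$ channels.}
\label{tab:channels}
\end{table}

The electroweak measurements are taken from ref.~\cite{Gfitter}. The 2026 average of the $W$ mass, which leaves out the CDF result, is $80362.5\pm7.7$ MeV. For $\sineff$, lepton colliders give $0.23150\pm0.00016$ and hadron colliders give $0.23149\pm0.00021$. Their weighted mean is $(23149.63\pm12.73)\times10^{-5}$.

\section{Fit procedure}
\label{sec:fit}

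\paragraph{The combined likelihood}
The likelihood of the ATLAS single-Higgs data, conditional on the ATLAS $HH$ data, is $\mathcal L^{\rm A}_{H+HH}/\mathcal L^{\rm A}_{HH}$. Our Run 2 fit, called fit I, therefore uses
\[
\mathcal L=\mathcal L^{\rm LHC}_{HH}\times
\frac{\mathcal L^{\rm A}_{H+HH}}{\mathcal L^{\rm A}_{HH}}\times
\mathcal L^{\rm C}_{H}\times\mathcal L_{\rm EW}.
\]
Up to a constant, $-2\ln\mathcal L$ equals
\begin{equation}
S_{\rm I}=q^{\rm LHC}_{HH}+\left(q^{\rm A}_{H+HH}-q^{\rm A}_{HH}\right)+q^{\rm C}_H+q_{\rm EW}.
\label{eq:SI}
\end{equation}
The ATLAS $HH$ data are counted once. The official treatment of correlations is kept between the $HH$ searches of the two experiments, and between the ATLAS $H$ and $HH$ analyses. Other correlations are neglected. The main ones are the theory uncertainties common to the two single-Higgs inputs, and the events and systematic uncertainties shared by the CMS $H$ and $HH$ analyses. We examine both in section~\ref{sec:result}.

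Fit II updates the two leading ATLAS channels:
\begin{equation}
S_{\rm II}=S_{\rm I}+\Delta,\qquad
\Delta=q^{\rm new}_{\tau\tau}-q^{\rm old}_{\tau\tau}+q^{\rm new}_{\gamma\gamma}-q^{\rm old}_{\gamma\gamma}.
\label{eq:SII}
\end{equation}
This step treats those two channels as independent of the other inputs. In both fits the test statistic is $-2\ln\Lambda=S-\min S$.

Adding experimental and theoretical errors in quadrature, the electroweak term is
\begin{equation}
q_{\rm EW}=\frac{(6.7-\delta_W)^2}{96.5}+\frac{(0.23-\delta_s)^2}{193.3}-0.454 .
\label{eq:EW}
\end{equation}
The $\sineff$ term is below 0.02 throughout the range (\ref{eq:sota}), and we ignore its correlation with the $m_W$ term.

\paragraph{Shape of the likelihoods}
Consider Gaussian data whose covariance, including systematic uncertainties, does not depend on $\kl$. Choose coordinates in which the covariance is the identity and the SM prediction is the origin, and set $x=\kl-1$. By eq.~(\ref{eq:quad}) the prediction is $\vec a\,x+\vec b\,x^2$ for fixed vectors $\vec a$ and $\vec b$. For data $\vec y$,
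\begin{equation}
\chi^2=|\vec b|^2x^4+2\,\vec a\cdot\vec b\;x^3+\left(|\vec a|^2-2\,\vec y\cdot\vec b\right)x^2-2\,\vec y\cdot\vec a\;x+|\vec y|^2 .
\label{eq:chi}
\end{equation}
Thus $q$ is a quartic, and its two leading coefficients do not depend on the data. We write it as
\begin{equation}
q=\gamma\left(\kl^4-4\kappa_c\kl^3\right)+\cdots,\qquad
\gamma=|\vec b|^2,\qquad \kappa_c=1-\frac{\vec a\cdot\vec b}{2|\vec b|^2}.
\label{eq:inv}
\end{equation}
The observed and expected curves of an analysis share $\gamma$ and $\kappa_c$. This is exact in the Gaussian model. For the real analyses it is an approximation, because of Poisson fluctuations, multiplicative uncertainties and the $\kl$ dependence of the branching fractions. We use it in three ways.

\emph{(i) Best fit and both intervals known.} The function $q$ has a double zero at $\hat\kappa$, and $q/(\kl-\hat\kappa)^2$ is known at four points. Newton interpolation gives
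\begin{align}
q=(\kl-\hat\kappa)^2\big[\,&r_0+r_1(\kl-l_2)+r_2(\kl-l_2)(\kl-u_1)\nonumber\\
&+r_3(\kl-l_2)(\kl-u_1)(\kl-u_2)\big].
\label{eq:newton}
\end{align}
The conditions $q(l_2)=c$, $q(u_1)=1$, $q(u_2)=c$ and $q(l_1)=1$ fix $r_0,\dots,r_3$ in turn; see Table~\ref{tab:coef}. The Gaussian model predicts $r_3=0$. We keep $r_3$ so that every quoted number is reproduced.

The CMS single-Higgs curve is needed essentially only inside its 68\% interval. The same construction with the two nodes $l_1$ and $u_1$ gives
\begin{equation}
q^{\rm C}_H=(\kl-2.1)^2\left[0.097656-0.004883\,(\kl+1.1)\right].
\label{eq:CH}
\end{equation}

\begin{table}[htb]
\centering\small
\begin{tabular}{llrrrr|cc}
\hline
 & & $10^3r_0$ & $10^3r_1$ & $10^3r_2$ & $10^3r_3$ & $q(l_1)$ & $\kappa_c$\\
\hline
$q^{\rm LHC}_{HH}$ & obs. & 609.51 & $-90.765$ & 21.172 & 2.531 & 0.86 & 2.94\\
 & exp. & 725.90 & $-102.956$ & 17.995 & & 0.84 & 2.91\\
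$q^{\rm A}_{HH}$ & obs. & 166.67 & 0.964 & 9.560 & $-0.0513$ & 1.03 & 2.87\\
 & exp. & 526.75 & $-65.065$ & 11.403 & & 0.89 & 2.93\\
$q^{\rm C}_{HH}$ & obs. & 426.67 & $-52.593$ & 9.230 & 1.788 & 0.80 & 3.02\\
 & exp. & 375.00 & $-39.617$ & 6.585 & & 0.89 & 3.05\\
$q^{\rm A}_{H+HH}$ & obs. & 489.80 & $-65.379$ & 10.432 & 0.994 & 0.90 & 2.94\\
\hline
\end{tabular}
\caption{Coefficients of eq.~(\ref{eq:newton}). The last two columns refer to the quartic obtained by setting $r_3=0$, for which $\gamma=r_2$ and $4\kappa_c=2\hat\kappa+l_2+u_1-r_1/r_2$. Expected rows are used only as tests. Extra digits are kept so that the arithmetic can be checked.}
\label{tab:coef}
\end{table}

\emph{(ii) A 95\% region made of two intervals.} All four roots of $q-c$ are then known, and $\min q=0$ fixes the normalisation. For the new $\bbtt$ analysis the product of the four factors has its minimum, $-478.6$, at $\kl=-1.57$. Hence
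\begin{equation}
q^{\rm new}_{\tau\tau}=3.84+0.008023\,(\kl+3.4)(\kl-1.6)(\kl-5.5)(\kl-10.1).
\label{eq:tautau}
\end{equation}

\emph{(iii) Only the observed and expected 95\% intervals known.} Let $x_-<0<x_+$ be the ends of the expected interval in the variable $x$. Set $\sigma=x_-+x_+$, which is positive for all our inputs. Define $\eta$ as the offset of $\kappa_c$ from the midpoint of that interval, $\kappa_c=1+\sigma/2+\eta$.

The expected curve is $x^2|\vec a+\vec b\,x|^2$, so $|\vec a+\vec b\,x_\pm|^2=c/x_\pm^2$. Subtracting these two equations and dividing by $x_+-x_-$ gives
\[
2\,\vec a\cdot\vec b+\gamma\sigma=-\frac{c\,\sigma}{(x_-x_+)^2}.
\]
By eq.~(\ref{eq:inv}), $2\,\vec a\cdot\vec b=-\gamma(2\sigma+4\eta)$. Therefore
\begin{equation}
\gamma=\frac{c}{(x_-x_+)^2}\,\frac{\sigma}{\sigma+4\eta}.
\label{eq:gamma}
\end{equation}
The triangle inequality gives
\[
|\vec b|\,(x_+-x_-)\le|\vec a+\vec b\,x_+|+|\vec a+\vec b\,x_-|
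=\frac{\sqrt c\,(x_+-x_-)}{|x_-x_+|}.
\]
Hence $\gamma\le c/(x_-x_+)^2$, that is, $\eta\ge0$. Equality requires $\vec a\parallel\vec b$, as in an analysis that measures one effective rate.

For the observed curve, $q-c$ has leading coefficient $\gamma$, its roots sum to $4\kappa_c$, and two of the roots are $l_2$ and $u_2$. It follows that
\begin{equation}
q=c-(\kl-l_2)(u_2-\kl)\left[\gamma(\kl-m)^2+h\right],\qquad
m=2\kappa_c-\frac{l_2+u_2}{2}.
\label{eq:chan}
\end{equation}
The function $q$ is non-negative and vanishes somewhere in $(l_2,u_2)$, which fixes
\begin{equation}
h=\min_{l_2<\kl<u_2}\left[\frac{c}{(\kl-l_2)(u_2-\kl)}-\gamma(\kl-m)^2\right].
\label{eq:h}
\end{equation}
The observed likelihood is thus determined up to the single parameter $\eta\ge0$.

Where $\eta$ can be extracted it is small. The three expected rows of Table~\ref{tab:coef} give 0.21, 0.18 and 0.15 for combinations of many channels. Eq.~(\ref{eq:tautau}) gives $3.45-3.40=0.05$ for a single channel. Table~\ref{tab:chancoef} lists the parameters for $\eta=0$ and $\eta=0.2$. Methods (ii) and (iii) enter only fit II.

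\begin{table}[htb]
\centering\small
\begin{tabular}{l|rcc|rcc}
\hline
 & \multicolumn{3}{c|}{$\eta=0$} & \multicolumn{3}{c}{$\eta=0.2$}\\
Channel & $10^3\gamma$ & $m$ & $h$ & $10^3\gamma$ & $m$ & $h$\\
\hline
$\bbgg$, new & 14.071 & 2.6 & 0.22586 & 11.184 & 3.0 & 0.21749\\
$\bbgg$, old & 5.041 & 2.2 & 0.20541 & 3.951 & 2.6 & 0.20762\\
$\bbtt$, old & 4.4065 & 3.7 & 0.06511 & 3.7537 & 4.1 & 0.06337\\
$b\bar bb\bar b$ & 0.7996 & 2.9 & 0.07264 & 0.6833 & 3.3 & 0.07375\\
$b\bar b\ell\ell+E_T^{\rm miss}$ & 0.1042 & 2.75 & 0.04036 & 0.0868 & 3.15 & 0.04039\\
Multilepton & 1.7164 & 2.3 & 0.00605 & 1.3643 & 2.7 & 0.02773\\
\hline
\end{tabular}
\caption{Parameters of eq.~(\ref{eq:chan}) for the ATLAS channels.}
\label{tab:chancoef}
\end{table}

\paragraph{Tests on published results}
The reconstruction can be checked in four ways.
\begin{enumerate}
\item The quartic with $r_3=0$ makes no use of $l_1$, where $q$ should equal 1. For the seven curves of Table~\ref{tab:coef} it predicts values between 0.80 and 1.03.

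\item Observed and expected curves should share $\kappa_c$ and $\gamma$. For the three pairs in Table~\ref{tab:coef}, $\kappa_c$ agrees within 0.06, although the best fits differ by up to 2.5. The values of $\gamma$ differ by 16--40\%.

\item The sum $q^{\rm A}_{HH}+q^{\rm C}_{HH}$ should approximate the official ATLAS+CMS result. It gives a best fit of 1.9 and the intervals $[0.45,4.6]$ and $[-0.60,6.14]$. The official values are 1.8, $[0.36,4.6]$ and $[-0.71,6.1]$. All agree to about 0.1, even though the sum ignores the common $HH$ theory uncertainty.

\item The five ATLAS Run 2 channels, rebuilt with method (iii), should add up to $q^{\rm A}_{HH}$. For $\eta=0$ their sum, measured from its minimum, equals 3.20, 0.76, 0.16, 0.44 and 3.03 at the points where $q^{\rm A}_{HH}$ equals 3.84, 1, 0, 1 and 3.84. The resulting 95\% interval is $[-1.5,7.4]$, against the official $[-1.3,7.2]$. The difference most relevant to fit II is $q(4)-q(0.5)$, which is $-0.63$ for $q^{\rm A}_{HH}$. The sum gives $-0.46$ for $\eta=0$ and $+0.15$ for $\eta=0.2$.
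\end{enumerate}
On the basis of the last test we adopt $\eta=0$ and keep $\eta=0.2$ as a variation. Method (iii) is clearly less accurate than method (i), which is why we report the two fits separately.

\paragraph{Critical value}
Like refs.~\cite{DDGR,LHC}, we use the asymptotic 95\% CL condition $-2\ln\Lambda\le3.84$. For quadratic predictions this condition need not have exact coverage \cite{Gregersen,Bernlochner}. In the Gaussian model a threshold that is always sufficient can be found as follows.

Let $\kappa_0$ be the true value and $\vec\epsilon$ the standard normal fluctuation of the data about the true prediction. Measured from that point, the predictions are $\vec d=\vec t\,(\kl-\kappa_0)+\vec b\,(\kl-\kappa_0)^2$, with $\vec t$ the tangent vector. Choose orthonormal vectors such that $\vec t\propto\vec e_1$ and $\vec b=b_1\vec e_1+b_2\vec e_2$ with $b_2\ge0$. The whole curve then lies in the half-plane $\{d_1\vec e_1+d_2\vec e_2:\ d_2\ge0\}$. Minimising over this half-plane can only lower the $\chi^2$, so
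\[
-2\ln\Lambda(\kappa_0)=|\vec\epsilon\,|^2-\min_{\kl}|\vec\epsilon-\vec d\,|^2
\le\epsilon_1^2+\left[\max(\epsilon_2,0)\right]^2 .
\]
The right-hand side follows the equal mixture of $\chi^2_1$ and $\chi^2_2$ familiar from boundary problems \cite{Chernoff}. Hence, for any threshold $z>0$,
\begin{equation}
P\left(-2\ln\Lambda(\kappa_0)>z\right)\le\tfrac12P(\chi^2_1>z)+\tfrac12e^{-z/2}.
\label{eq:cover}
\end{equation}
For $z=5.14$ the bound is $0.01169+0.03827<0.05$. Within the Gaussian model this threshold gives at least 95\% coverage for all $\vec a$, $\vec b$ and $\kappa_0$. We use it as a conservative check.

\section{Results}
\label{sec:result}

We scan the window $-1.5\le\kl\le6.6$. Values outside it are excluded separately by the ATLAS $H+HH$ and CMS $HH$ results, which share no events. Expanding eqs.~(\ref{eq:SI}) and (\ref{eq:SII}) gives
\begin{align}
S_{\rm I}={}&1.6638-2.6691\,\kl+1.14128\,\kl^2-0.073263\,\kl^3\nonumber\\
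&-0.025029\,\kl^4+0.0035763\,\kl^5,\label{eq:polyI}\\
\Delta={}&0.5266+1.3917\,\kl+0.23963\,\kl^2-0.146673\,\kl^3+0.0126465\,\kl^4.
\label{eq:polyD}
\end{align}
The individual terms are shown in Table~\ref{tab:scan}.

\begin{table}[htb]
\centering\small
\begin{tabular}{r|ccccc|r|r|c}
\hline
$\kl$ & $q^{\rm LHC}_{HH}$ & $q^{\rm A}_{H+HH}$ & $q^{\rm A}_{HH}$ & $q^{\rm C}_H$ & $q_{\rm EW}$ & $S_{\rm I}$ & $\Delta$ & $S_{\rm II}$\\
\hline
$-1.2$ & 5.95 & 2.91 & 3.53 & 1.07 & 0.17 & 6.58 & $-0.52$ & 6.06\\
$-1.1$ & 5.48 & 2.63 & 3.23 & 1.00 & 0.16 & 6.04 & $-0.50$ & 5.54\\
$-0.7$ & 3.80 & 1.70 & 2.25 & 0.75 & 0.11 & 4.11 & $-0.28$ & 3.83\\
$-0.6$ & 3.44 & 1.50 & 2.05 & 0.69 & 0.11 & 3.69 & $-0.19$ & 3.50\\
0.5 & 0.79 & 0.21 & 0.65 & 0.23 & 0.03 & 0.60 & 1.26 & 1.87\\
1.0 & 0.26 & 0.03 & 0.36 & 0.11 & 0.01 & 0.04 & 2.02 & 2.07\\
1.5 & 0.03 & 0.01 & 0.19 & 0.03 & 0.00 & $-0.12$ & 2.72 & 2.60\\
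3.0 & 0.28 & 0.44 & 0.01 & 0.06 & 0.02 & 0.79 & 3.92 & 4.71\\
4.0 & 0.66 & 0.82 & 0.02 & 0.26 & 0.08 & 1.81 & 3.78 & 5.59\\
4.5 & 0.93 & 1.05 & 0.09 & 0.40 & 0.13 & 2.42 & 3.46 & 5.88\\
5.2 & 1.62 & 1.53 & 0.37 & 0.64 & 0.22 & 3.64 & 2.87 & 6.51\\
5.3 & 1.77 & 1.63 & 0.44 & 0.68 & 0.23 & 3.88 & 2.78 & 6.65\\
\hline
\end{tabular}
\caption{Terms of eqs.~(\ref{eq:SI}) and (\ref{eq:SII}), each rounded separately. The column $q^{\rm A}_{HH}$ enters with a minus sign.}
\label{tab:scan}
\end{table}

In the window, the cubic $S_{\rm I}''$ takes its smallest value, 0.13, at $\kl=3.4$. So $S_{\rm I}$ is strictly convex and each confidence region is one interval. The minimum is $-0.119$, at $\kl=1.49$. Solving $S_{\rm I}=3.721$ gives our main result,
\begin{equation}
-0.6<\kl<5.2\qquad(95\%\ {\rm CL,\ fit\ I}).
\label{eq:resI}
\end{equation}
Both edges lie between quoted points of every LHC input, so no curve is extrapolated.

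The derivative $S_{\rm II}'$ increases up to $\kl=2.1$, falls to 0.57 at $\kl=4.3$, and then increases again. So $S_{\rm II}$ also has a single minimum, equal to 1.868, at $\kl=0.53$. Solving $S_{\rm II}=5.708$ gives
\begin{equation}
-1.1<\kl<4.2\qquad(95\%\ {\rm CL,\ fit\ II}).
\label{eq:resII}
\end{equation}
Table~\ref{tab:results} compares these intervals with earlier ones. At the SM point, $-2\ln\Lambda$ is 0.16 in fit I and 0.20 in fit II.

\begin{table}[htb]
\centering\small
\begin{tabular}{lcccc}
\hline
 & Best fit & 68\% CL & 95\% CL & 95\% width\\
\hline
Degrassi et al.\ \cite{DDGR} & 4.0 & $[0.7,6.9]$ & $[-1.8,9.2]$ & 11.0\\
ATLAS $H+HH$ \cite{ATLAS26} & 1.3 & $[-0.3,4.4]$ & $[-1.5,6.5]$ & 8.0\\
ATLAS+CMS $HH$ \cite{LHC} & 1.8 & $[0.36,4.6]$ & $[-0.71,6.1]$ & 6.8\\
\hline
Fit I & 1.5 & $[0.3,3.1]$ & $[-0.6,5.2]$ & 5.8\\
Fit II & 0.5 & $[-0.4,1.7]$ & $[-1.1,4.2]$ & 5.3\\
\hline
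\end{tabular}
\caption{Observed constraints on $\kl$, with all other couplings at their SM values.}
\label{tab:results}
\end{table}

Table~\ref{tab:var} shows how the intervals respond to our approximations. In fit I, rows (a)--(c) change the interpolation or avoid the subtraction in eq.~(\ref{eq:SI}). They move the lower edge by at most 0.1 and the upper edge by about 0.2, mostly inwards.

Row (d) addresses the unknown correlation between the two single-Higgs inputs. Let $V$ be their joint covariance, with diagonal blocks $V_{\rm A}$ and $V_{\rm C}$. The matrix $2\,{\rm diag}(V_{\rm A},V_{\rm C})-V$ is $V$ with the sign of its off-diagonal blocks reversed, so it is positive semidefinite. Halving both single-Higgs terms therefore uses a covariance at least as large as the true one, whatever the correlation. This is a case of covariance intersection \cite{Julier}. The resulting interval is still inside eq.~(\ref{eq:sota}).

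Row (e) removes any overlap between the CMS $H$ and $HH$ analyses. Together with rows (f) and (g), it also shows where the gain comes from. The upper edge rises by 0.5 without the ATLAS single-Higgs data, by 0.3 without the CMS ones, and by 0.1 without the EWPO. In every row of fit I, including the conservative threshold (h), the upper edge is below 5.8 and the interval is narrower than eq.~(\ref{eq:sota}).

\begin{table}[htb]
\centering\small
\begin{tabular}{llc}
\hline
 & Variation & 95\% CL interval\\
\hline
 & Fit I, nominal & $[-0.61,5.23]$\\
(a) & $r_3=0$ in eq.~(\ref{eq:newton}) & $[-0.64,5.14]$\\
(b) & $\sqrt q$ linear between quoted points & $[-0.59,5.02]$\\
(c) & $S=q^{\rm A}_{H+HH}+q^{\rm C}_{HH}+q^{\rm C}_H+q_{\rm EW}$ & $[-0.52,5.25]$\\
(d) & Both single-Higgs terms halved & $[-0.64,5.64]$\\
(e) & No CMS single-Higgs term & $[-0.78,5.51]$\\
(f) & No ATLAS single-Higgs term & $[-0.50,5.74]$\\
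(g) & No EWPO & $[-0.63,5.33]$\\
(h) & Threshold 5.14 & $[-0.90,5.69]$\\
\hline
 & Fit II, nominal & $[-1.1,4.2]$\\
(i) & $HH$ term summed channel by channel & $[-1.1,4.4]$\\
(j) & $\eta=0.2$ in $q^{\rm new}_{\gamma\gamma}$, $q^{\rm old}_{\gamma\gamma}$ and $q^{\rm old}_{\tau\tau}$ & $[-1.2,4.1]$\\
(k) & $\eta=0.2$ in $q^{\rm new}_{\gamma\gamma}$ only & $[-1.1,3.7]$\\
(l) & $\eta=0.2$ in $q^{\rm old}_{\gamma\gamma}$ and $q^{\rm old}_{\tau\tau}$ only & $[-1.2,5.0]$\\
(m) & $q^{\rm new}_{\tau\tau}=3.84$ for $1.6<\kl<5.5$ & $[-1.1,5.0]$\\
(n) & (l) and (m) together & $[-1.2,5.3]$\\
(o) & Threshold 5.14 & $[-1.4,5.5]$\\
\hline
\end{tabular}
\caption{Stability of the two fits. The rows probe the approximations and are not strict bounds on their effect.}
\label{tab:var}
\end{table}

For fit II, row (i) replaces $q^{\rm LHC}_{HH}+\Delta$ by the sum of $q^{\rm C}_{HH}$, the two new ATLAS channels and the three remaining ATLAS Run 2 channels. This avoids subtracting the old channels and extrapolating $q^{\rm LHC}_{HH}$ below $-0.71$. It agrees with the nominal interval within 0.2. Row (m) lowers the new $\bbtt$ curve, inside its excluded gap, to the smallest value compatible with ref.~\cite{bbtt}.

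Because $S_{\rm II}$ is flat near $\kl=4$, its upper edge ranges from 3.7 to 5.3 over rows (i)--(n). The shift of the whole interval to lower values is driven by the ATLAS $\bbtt$ excess, $\mu_{HH}=2.6^{+1.4}_{-1.0}$ \cite{bbtt}, which disfavours values of $\kl$ that suppress the $HH$ rate. The CMS Run 3 searches could reverse part of this shift.

All of these are observed intervals. Part of the gain in fit I arises because the ATLAS single-Higgs data prefer low values of $\kl$, and we have not evaluated the expected sensitivity of either fit.

\section{Conclusion}
\label{sec:conc}

We have combined the Run 2 single-Higgs and double-Higgs results of ATLAS and CMS with $m_W$ and $\sineff$, assuming that only the Higgs potential is modified. The best fit is $\kl=1.5$, with $-0.6<\kl<5.2$ at 95\% CL. This interval is 47\% narrower than that of ref.~\cite{DDGR} and 14\% narrower than that of the ATLAS+CMS double-Higgs combination. It is narrower than any previous experimental interval known to us.

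The improvement is at the upper edge, and it survives every variation we considered. The gain at the lower edge is no larger than the accuracy of the method, and the superseded result of ref.~\cite{ATLAS22} had a tighter lower edge.

Including the two ATLAS analyses with Run 3 data gives $-1.1<\kl<4.2$, with an uncertainty of about one unit on the upper edge from the reconstruction. Both fits rest on approximate likelihoods. A combination of the full statistical models would show whether present data already exclude $\kl$ between 4 and 5.

\begin{thebibliography}{99}
\bibitem{McCullough} M.~McCullough, Phys. Rev. D 90 (2014) 015001, arXiv:1312.3322.
\bibitem{Gorbahn} M.~Gorbahn, U.~Haisch, JHEP 10 (2016) 094, arXiv:1607.03773.
\bibitem{DGMP} G.~Degrassi, P.~P.~Giardino, F.~Maltoni, D.~Pagani, JHEP 12 (2016) 080, arXiv:1607.04251.
\bibitem{DFG} G.~Degrassi, M.~Fedele, P.~P.~Giardino, JHEP 04 (2017) 155, arXiv:1702.01737.
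\bibitem{Kribs} G.~D.~Kribs, A.~Maier, H.~Rzehak, M.~Spannowsky, P.~Waite, Phys. Rev. D 95 (2017) 093004, arXiv:1702.07678.
\bibitem{DDGR} G.~Degrassi, B.~Di~Micco, P.~P.~Giardino, E.~Rossi, Phys. Lett. B 817 (2021) 136307, arXiv:2102.07651.
\bibitem{CMSHHH} CMS Collaboration, Phys. Lett. B 861 (2025) 139210, arXiv:2407.13554.
\bibitem{ATLAS22} ATLAS Collaboration, Phys. Lett. B 843 (2023) 137745, arXiv:2211.01216.
\bibitem{ATLAS26} ATLAS Collaboration, arXiv:2608.07332, section 6.7.
\bibitem{Review} \emph{The Anatomy of Electroweak Symmetry Breaking: The Higgs sector after the LHC}, arXiv:2612.19889.
\bibitem{LHC} ATLAS and CMS Collaborations, Phys. Rev. Lett. 137 (2026) 131803, arXiv:2602.23991; auxiliary material of CMS-HIG-25-014.
\bibitem{CMS26} CMS Collaboration, arXiv:2602.18611, section 9.4.
\bibitem{bbgg} ATLAS Collaboration, Phys. Lett. B 876 (2026) 140280, arXiv:2507.03495.
\bibitem{bbtt} ATLAS Collaboration, arXiv:2607.26879.
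\bibitem{Barlow} R.~Barlow, \emph{Asymmetric statistical errors}, arXiv:physics/0406120.
\bibitem{Lilith} S.~Kraml, T.~Q.~Loc, D.~T.~Nhung, L.~D.~Ninh, SciPost Phys. 7 (2019) 052, arXiv:1908.03952.
\bibitem{Gfitter} Y.~Fischer et al.\ (Gfitter Group), arXiv:2607.09861.
\bibitem{CMSRun3} See, for example, CMS Collaboration, arXiv:2604.27044; arXiv:2604.02127; CMS-PAS-HIG-25-007.
\bibitem{Gregersen} K.~D.~Gregersen, J.~B.~Hansen, arXiv:1509.01808.
\bibitem{Bernlochner} F.~U.~Bernlochner, D.~C.~Fry, S.~B.~Menary, E.~Persson, arXiv:2207.01350.
\bibitem{Chernoff} H.~Chernoff, Ann. Math. Statist. 25 (1954) 573; S.~G.~Self, K.-Y.~Liang, J. Am. Stat. Assoc. 82 (1987) 605.
\bibitem{Julier} S.~J.~Julier, J.~K.~Uhlmann, Proc. American Control Conference (1997) 2369.
\end{thebibliography}

\end{document}
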